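\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\SetKw{AND}{and}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\qed}{\hfill $\Box$ \bigbreak}
\newenvironment{proof}{\noindent {\bf Proof.}}{\qed}
\newenvironment{proofclaim}{\noindent{\bf Proof of the claim.}}{\hfill$\star$\medbreak}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\dist}{\mathtt{dist}}
\newcommand{\out}{\mathtt{out}}
\newcommand{\life}{\mathtt{life}}

\title{{\bf Anonymous Graph Exploration:\\ The Optimal Cost with a Stationary Token}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
A deterministic mobile agent is placed in an unknown simple connected graph with $n$ nodes. Edges have local port numbers, nodes have no labels, and no bound on $n$ is given. The only landmark is a token that stays at the starting node. The agent must traverse all edges, stop, and output a map of the graph. This task is known as \emph{exploration with a stationary token}, and it is a standard subroutine of gathering algorithms.

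In 2010, Chalopin, Das and Kosowski~\cite{CDK10} solved it with $\bigO(n^3\Delta)$ moves, where $\Delta$ is the maximum degree, that is, with $\bigO(n^4)$ moves in general. When the agent can carry the token, $\bigO(n^3)$ moves have been known to suffice since the work of Dudek et al.~\cite{DJMW91} in 1991. This raises the question of whether the cubic bound can be reached with a token that never moves.

We show that it can. We give a deterministic algorithm, with polynomial local computation, that maps every graph in $\bigO(n^3)$ moves. A classical argument based on covers gives a matching lower bound, even for an agent that knows $n$ and only has to visit all nodes. The worst-case cost of exploration with a stationary token is therefore $\Theta(n^3)$.

\vspace*{0.5cm}
\noindent{\bf Keywords:} exploration, map construction, anonymous graph, mobile agent, token.
\end{abstract}

\section{Introduction}

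\subsection{Background}

An agent that draws the map of an unknown network must repeatedly decide whether it has already seen the place where it stands. This is immediate if nodes display identifiers. It can be impossible if they do not, for instance because the sensors of a robot cannot tell two corridor junctions apart. In a consistently oriented ring of unknown size, an agent that cannot mark anything never learns that it has completed a tour.

One recognizable node removes this obstacle. It may be the base of a robot, or a node at which a second agent waits. However, such a landmark can be far from the region being mapped, and each consultation then requires a long trip. This paper determines the worst-case cost of exploring with this minimal form of marking.

\subsection{Model and Problem Definition}\label{sec:model}

The network is a finite simple undirected connected graph $G=(V,E)$ with $n\geq 2$ nodes, $m$ edges and maximum degree $\Delta$. Nodes are unlabeled. At each node $v$, the incident edges have distinct \emph{port numbers} $0,\dots,\deg(v)-1$. The two port numbers of an edge are unrelated.

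An agent starts at a node $s$. A \emph{token} lies at $s$ and cannot be moved, and no other node can be marked. The agent sees the degree of its current node and whether the token is there. A \emph{move} consists in choosing a port and traversing the corresponding edge, after which the agent also learns the port by which it has entered. The agent is deterministic, its memory is not restricted, and it initially knows nothing about $G$.

The task of \emph{exploration with stop} is to traverse every edge and then terminate. In \emph{map construction}, the agent must in addition output a copy of $G$ showing all port numbers and the node $s$. The \emph{cost} of an algorithm is its number of moves.

To our knowledge, the best bound for either task is the cost $\bigO(n^3\Delta)$ obtained by Chalopin, Das and Kosowski~\cite{CDK10}. Their principle is as follows. The agent stands at a previously discovered node $v$ if and only if the sequence of ports that leads from $v$ to $s$ brings it to the token. For each of the $m$ edges, up to $n$ nodes $v$ are tried, and each trial takes up to $2n$ moves. The resulting bound is quartic in $n$ for dense graphs. With a movable token, the cost is only $\bigO(mn)$, hence $\bigO(n^3)$~\cite{DJMW91}, since the agent can leave the token at the doubtful node and look for it in one tour of the discovered nodes. We are thus led to the following question.

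\medskip
{\it What is the optimal worst-case cost of exploration with a stationary token? In particular, can it be brought down to $\bigO(n^3)$?}

\subsection{Our Results}

We prove that the optimal cost is $\Theta(n^3)$, both for exploration with stop and for map construction.

Our main result is a deterministic algorithm that constructs the map of every graph at cost $\bigO(n^3)$ (Theorem~\ref{theo:upper}). It removes the factor $\Delta$ from the bound of~\cite{CDK10} with no logarithmic loss. The algorithm needs no knowledge of the graph, and its local computations take polynomial time.

We complement it with a lower bound of $\Omega(n^3)$ moves (Theorem~\ref{theo:lower}). This bound holds even if the agent knows $n$, only has to visit all nodes, and owns any constant number of extra tokens that it may drop permanently wherever it wishes. Its proof is a short adaptation of a method from~\cite{BRT92,BBRRT96}, and we include it to show that the algorithm is optimal.

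\subsection{Related Work}

When nodes have distinct labels, depth-first search explores a graph in $2m$ moves, and Panaite and Pelc~\cite{PP99} reduced this to $m+\bigO(n)$. At the other extreme, when nodes are anonymous and nothing is marked, a graph cannot be distinguished from its covers, an observation that goes back to Angluin~\cite{Ang80}. Exploration with stop then requires some knowledge, such as a bound on $n$, which permits the use of universal sequences~\cite{AKLLR79,Rei08}. For an agent that knows $n$ and has no token, the cost of visiting all nodes is between $\Omega(n^4)$ and $\bigO(n^4\log n)$; see the recent paper of Pattanayak~\cite{Pat26}. Together with our result, this shows that marking the starting node saves a factor of order at least $n$.

Movable tokens, often called pebbles, have been studied from several angles. The algorithm of cost $\bigO(mn)$ mentioned above is due to Dudek, Jenkin, Milios and Wilkes~\cite{DJMW91}. Bender et al.~\cite{BFRSV02} showed that one pebble allows a strongly connected directed graph to be mapped at polynomial cost when a bound on its order is known. Disser, Hackfeld and Klimm~\cite{DHK19} proved that an agent with constant memory needs $\Theta(\log\log n)$ pebbles to explore undirected graphs.

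The work closest to ours is that of Chalopin, Das and Kosowski~\cite{CDK10}. We keep their test for the equality of two nodes. In robotics, Wang, Jenkin and Dymond~\cite{WJD16} studied mapping with an immovable marker in a related model, where the marker must also provide an orientation. A breadth-first procedure derived from~\cite{CDK10}, called {\tt EST} and usually quoted with the bound $\bigO(n^5)$, is used for gathering anonymous agents~\cite{DP16}, agents facing Byzantine faults~\cite{BDD16}, agents that cannot talk~\cite{BDP23}, and homonymous agents~\cite{DDL25}. In these applications, some agents play the role of the token.

Several of our ingredients have precedents. Identifying a state by means of stored experiments is classical in the testing and learning of automata~\cite{Moo56,Ang87}. Eliminating one of two candidates with a precomputed witness is the \emph{duel} of Vishkin's string matching algorithm~\cite{Vis85}. Hendrickx~\cite{Hen14} used the sizes of classes of indistinguishable nodes to bound the depth at which the views of two nodes differ, and our Lemma~\ref{lem:count} is a counting argument of the same kind. Packing disjoint neighborhoods along a shortest path is the standard way to bound the diameter in terms of the minimum degree~\cite{EPPT89}. Our contribution is to construct witnesses of small \emph{total} length in graphs with arbitrary degrees, and to find them cheaply while the graph is still partly unknown.

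Concerning lower bounds, Borodin, Ruzzo and Tompa~\cite{BRT92} defeated short traversal sequences by switching edges between two copies of a graph, the switches being chosen by linear algebra modulo~$2$. Beame et al.~\cite{BBRRT96} developed this method into time-space tradeoffs for automata with unmovable pebbles. We apply it to a clique at the end of a long path. Devismes, Dieudonn\'e and Labourel~\cite{DDL24} use the same shape to force many crossings of the path in fuel-constrained exploration.

\section{Preliminaries}\label{sec:preli}

This section introduces our notation and two simple tools. We write $\dist$ for the distance in $G$. The \emph{layer} $L_i$ is the set of nodes at distance $i$ from $s$, with $L_{-1}=\emptyset$.

A \emph{route} is a sequence $W=((p_1,q_1),\dots,(p_\ell,q_\ell))$ of pairs of integers, and $|W|=\ell$ is its length. It is \emph{feasible} from a node $v$ if there is a walk from $v$ whose $j$th move leaves by port $p_j$ and enters by port $q_j$, for every $j$. We then denote by $vW$ the last node of this walk. Otherwise we set $vW=\bot$, and by convention $\bot W=\bot$. Concatenation of routes is written as a product, $\varepsilon$ is the empty route, and $\overline{W}=((q_\ell,p_\ell),\dots,(q_1,p_1))$. An \emph{address} of a node $z$ is a route $A$ such that $sA=z$.

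For any two nodes $v$ and $z$, we have $vW=z$ if and only if $z\overline{W}=v$. This gives the following lemma.

\begin{lemma}\label{lem:inj}
We have the following two properties.
\begin{enumerate}
\item If a route $W$ is feasible from two distinct nodes $v$ and $v'$, then $vW\neq v'W$.
\item If $A$ is an address of $z$, then a node $y$ is equal to $z$ if and only if $y\overline{A}=s$.
\end{enumerate}
\end{lemma}

The \emph{outcome} $\out(v,W)$ is $\bot$ if $vW=\bot$. Otherwise, it consists of the degree of $vW$ and of a bit telling whether $vW=s$. The agent \emph{probes} $W$ by following it until it ends, a port is missing, or an entry port differs from the prescribed one, and then retracing its steps. Probing $W$ at $v$ reveals $\out(v,W)$ and costs at most $2|W|$ moves.

A \emph{witness} for an ordered pair $(x,v)$ of distinct nodes is a pair $(W,o)$ such that $o=\out(x,W)\neq\out(v,W)$. Its length is $|W|$.

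Our agent maintains a set $K$ of pairwise distinct \emph{known} nodes, which contains $s$. For each $x\in K$, it stores $\deg(x)$ and an address $A_x$ of length $\dist(s,x)$. For each ordered pair $(x,v)$ of distinct known nodes, it stores a witness $w(x,v)$. Initially, this is the \emph{default witness}, made of the route $\overline{A_x}$ and of the outcome observed on arriving at $s$. It is a witness by Lemma~\ref{lem:inj}. A stored witness is only ever replaced by a shorter one, so at all times
\begin{equation}\label{eq:default}
|w(x,v)|\leq \dist(s,x)<n.
\end{equation}
Algorithm~\ref{alg:identify} uses these witnesses to recognize the current node.

\begin{algorithm}[ht]
\caption{Function {\tt Identify}()}\label{alg:identify}
\small
$S:=K$\;
\While{$|S|\geq 2$}{
choose distinct $x,v\in S$ minimizing $|w(x,v)|$; $(W,o):=w(x,v)$\;
probe $W$; remove $v$ from $S$ if the outcome is $o$, and remove $x$ from $S$ otherwise\;
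}
$x:=$ the remaining node of $S$; probe $\overline{A_x}$\;
\Return $x$ if the probed route is feasible and ends at the token, and {\tt new} otherwise\;
\end{algorithm}

\begin{lemma}\label{lem:identify}
Suppose that {\tt Identify} is called at a node $y$. If $y\in K$, it returns $y$ after at most $2n+2\sum_{v\in K\setminus\{y\}}|w(y,v)|$ moves. If $y\notin K$, it returns {\tt new} after at most $2n|K|$ moves. In both cases, it ends at $y$.
\end{lemma}

\begin{proof}
If a probe of the loop has outcome $o$, then $y\neq v$, and otherwise $y\neq x$. Hence the removed node is never $y$, and the answer is correct by Lemma~\ref{lem:inj}.

Assume that $y\in K$, and consider the iteration that removes some node $v'$. Both $y$ and $v'$ are in $S$ when it begins. By minimality, the probed route has length at most $|w(y,v')|$. Summing over $v'$ and adding the last probe gives the first bound. The second bound holds because there are $|K|$ probes, each of a route of length less than $n$.
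\end{proof}

Our second tool is a greedy selection, which requires no move. Let $U$ be a set of nodes, and for each $u\in U$ let $\Gamma(u)$ be a nonempty set of neighbors of $u$. Function ${\tt Select}(U,\Gamma)$ scans $U$ by nonincreasing degree, and keeps $u$ if $\Gamma(u)$ is disjoint from the sets $\Gamma(u')$ of all nodes $u'$ kept before. It returns the set $U'$ of kept nodes and a map $\pi:U\to U'$. If $u$ is kept then $\pi(u)=u$, and otherwise $\pi(u)$ is a node that caused its rejection. The next lemma is immediate.

\begin{lemma}\label{lem:select}
Let $(U',\pi)={\tt Select}(U,\Gamma)$. The sets $\Gamma(u')$, for $u'\in U'$, are pairwise disjoint. For every $u\in U$, we have $\deg(\pi(u))\geq\deg(u)$ and $\Gamma(u)\cap\Gamma(\pi(u))\neq\emptyset$.
\end{lemma}

\section{Cubic Upper Bound for Map Construction}\label{sec:upper}

We now present the algorithm. Section~\ref{sec:overview} explains the ideas, and Section~\ref{sec:formal} contains the complete description and analysis.

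\subsection{Overview of the Proof}\label{sec:overview}

\subsubsection{In a Nutshell}

The agent maps the graph layer by layer. For each port of each node $u$ of the current layer, it traverses the edge and calls {\tt Identify} at the node $y$ that it reaches. If such a call costs $\bigO(n^2/\deg(u))$, then each node $u$ accounts for $\bigO(n^2)$ moves, as desired. By Lemma~\ref{lem:identify}, we therefore want the witnesses $w(y,v)$ to have total length $\bigO(n^2/d)$ whenever $y$ is close to a node of degree at least $d$.

In a $d$-regular graph the default witnesses already have this property, as the diameter is $\bigO(n/d)$. The difficulty comes from graphs in which a dense region is separated from the token by long sparse regions. There, the route from $y$ to $s$ is long, and it may be feasible from many other nodes.

The agent will thus invest moves in finding shorter witnesses. There are fewer than $n^2$ pairs $(y,v)$, so it can spend $\bigO(n)$ moves per pair on average. It can also afford to use the long default witness of each pair a constant number of times.

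\subsubsection{Under the Hood}

Let $H$ be the set of nodes of degree at least $d$, and let $c\in H$ be close to $y$. Follow a shortest path from $c$ to $s$, and imagine that the same route is followed simultaneously from all other nodes. Each time the true path reaches a new record distance $j$ from $H$, we note a route $R_j$ of length $j$ leading to $H$. At that point, $R_j$ leads to $H$ while none of $R_0,\dots,R_{j-1}$ does. A starting node whose walk behaves differently is discarded, and the discrepancy gives a witness. We call this process a \emph{sieve}.

Two facts make the sieve effective. First, the walks that survive the $j$th record occupy distinct nodes, and these nodes differ from those occupied by the survivors at any other record. So at most $n/(j+1)$ walks survive it. Second, a shortest path cannot remain within distance $j$ of $H$ for long. Every $\bigO(j+1)$ steps, it passes near a node of $H$ with an entirely new neighborhood, and this can happen only $n/d$ times. Combining the two facts bounds the total length of the witnesses by $\bigO(n^2/d)$. Only the records up to $d$ are needed, because the at most $n/d$ remaining nodes can keep their default witnesses.

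Running the sieve from all nodes costs $\bigO(n^2+nd^2)$ moves. This is affordable once per node $y$ if $d\leq\sqrt n$, but not for larger $d$. For large degrees, many nodes $y$ must share the same node $c$, and the complete sieve of $c$ must never be run twice from the same node. Avoiding such repetitions is itself a recognition problem. We solve it by running the first $\sqrt n$ steps of the sieve. At most $\sqrt n$ nodes survive them, and these are few enough to be compared pairwise with the token.

It remains to choose the shared nodes $c$ so that their degrees sum to $\bigO(n)$. It suffices that their neighborhoods be disjoint, but these neighborhoods are not known in advance. We therefore process a layer in three passes. The first reveals $\sqrt n$ neighbors of every node of large degree, which lets us select $\bigO(\sqrt n)$ delegates in the whole graph. The second reveals all neighbors of the delegates, which lets us select the shared nodes among them. These two passes use only cheap sieves. The third uses the shared sieves and completes the layer. Since $n$ is unknown, $\sqrt n$ is replaced by a parameter $\theta$, which is found by doubling.

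\subsection{Formal Proof}\label{sec:formal}

\subsubsection{The Sieve}

A \emph{guide} is a pair $(c,d)$, where $c$ is a known node and $d$ is an integer with $1\leq d\leq\deg(c)$. All the notation below refers to a fixed guide $(c,d)$, with $c\in L_i$.

Let $H$ be the set of nodes of $G$ of degree at least $d$. For $0\leq t\leq i$, let $P_t$ be the prefix of length $t$ of $\overline{A_c}$, and let $c_t=cP_t$. Thus $c_t\in L_{i-t}$ and $\dist(c,c_t)=t$. We set
\[
h(t)=\dist(c_t,H),\qquad \mu(t)=\max_{0\leq t'\leq t}h(t'),\qquad J=\min\{d,\mu(i)\}.
\]
As $c\in H$, we have $h(0)=0$, and consecutive values of $h$ differ by at most $1$. Hence, for every $0\leq j\leq J$, there is a smallest index $t_j$ such that $h(t_j)=j$. We have $0=t_0<\dots<t_J\leq i$ and $j\leq t_j$. We fix, once and for all, a route $R_j$ of length $j$ such that $c_{t_j}R_j\in H$.

The \emph{rank} $\rho(z)$ of $z\in V\cup\{\bot\}$ is the smallest $j\in\{0,\dots,J\}$ such that $zR_j\in H$, or $\infty$ if there is none. For $0\leq j\leq J$, let
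\[
Z_j=\{z\in V:\ \rho(zP_{t_{j'}})=j'\text{ for every }0\leq j'\leq j\}.
\]
Finally, we set $\life(z)=i+1$ if $z\in Z_J$. For any other node $z$, we set $\life(z)=t_j$, where $j$ is the smallest index such that $z\notin Z_j$. By convention, $\life(\bot)=0$. Note that these definitions involve all nodes of $G$, whether known or not.

\begin{lemma}\label{lem:count}
We have $c\in Z_J$ and $\sum_{j=0}^{J}|Z_j|\leq n$. Moreover, $|Z_j|\leq \frac{n}{j+1}$ for every $0\leq j\leq J$.
\end{lemma}

\begin{proof}
Node $c_{t_j}$ is at distance $j$ from $H$, so no route $R_{j'}$ with $j'<j$ leads from it to $H$. Since $R_j$ does, its rank is $j$. This proves that $c\in Z_J$.

By Lemma~\ref{lem:inj}, the map $z\mapsto zP_{t_j}$ is an injection from $Z_j$ into the set of nodes of rank $j$. These sets are disjoint for different values of $j$, which bounds the sum. The last inequality follows because $Z_0\supseteq Z_1\supseteq\dots\supseteq Z_j$.
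\end{proof}

The next lemma is the core of the analysis. It relies on $G$ being simple.

\begin{lemma}\label{lem:life}
We have $\sum_{z\in V}\life(z)\leq 5n^2/d$.
\end{lemma}

\begin{proof}
Call an index $t\in\{1,\dots,i\}$ \emph{idle} if $\mu(t)=\mu(t-1)$. At every other positive index, $\mu$ increases by exactly $1$. So the number of idle indices in $\{1,\dots,t\}$ is $t-\mu(t)$.

\begin{claim}\label{claim:idle}
The sum of $\frac{1}{\mu(t)+1}$ over all idle indices $t$ is at most $\frac{3n}{d+1}$.
\end{claim}

\begin{proofclaim}
List the idle indices in increasing order, and cut the list into consecutive blocks as follows. A block whose first index is $\tau$ has $2\mu(\tau)+3$ elements, except that the last block may have fewer. Since $\mu$ is nondecreasing, such a block contributes at most $\frac{2\mu(\tau)+3}{\mu(\tau)+1}\leq 3$ to the sum. It remains to show that there are at most $\frac{n}{d+1}$ blocks.

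For the first index $\tau$ of each block, choose $a_\tau\in H$ at distance $h(\tau)\leq\mu(\tau)$ from $c_\tau$. By the triangle inequality,
\[
\tau-\mu(\tau)\leq\dist(c,a_\tau)\leq\tau+\mu(\tau).
\]
Let $\tau<\tau'$ be the first indices of two blocks. Counting idle indices gives
\[
\tau'-\mu(\tau')\geq\bigl(\tau-\mu(\tau)\bigr)+2\mu(\tau)+3=\tau+\mu(\tau)+3.
\]
Hence $\dist(c,a_{\tau'})\geq\dist(c,a_\tau)+3$, and thus $\dist(a_\tau,a_{\tau'})\geq 3$. The closed neighborhoods of the nodes $a_\tau$ are therefore pairwise disjoint. Each has at least $d+1$ nodes, which proves the claim.
\end{proofclaim}

For $0\leq t\leq i$, let $g(t)=\min\{d,\mu(t)\}$, which is at most $J$. For $0\leq j\leq J$, we have $g(t)<j$ if and only if $t<t_j$. Hence, for every node $z$, the number of indices $t\in\{0,\dots,i\}$ such that $z\in Z_{g(t)}$ is exactly $\life(z)$. It follows that
\[
\sum_{z\in V}\life(z)=\sum_{t=0}^{i}|Z_{g(t)}|.
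\]
We split the right-hand side into three parts and apply Lemma~\ref{lem:count} to each.
\begin{itemize}
\item There are at most $n$ indices with $\mu(t)>d$, and each contributes $|Z_d|\leq \frac{n}{d+1}$.
\item The indices with $\mu(t)\leq d$ that are not idle are $t_0,\dots,t_J$. They contribute $\sum_j|Z_j|\leq n$.
\item An idle index with $\mu(t)\leq d$ contributes at most $\frac{n}{\mu(t)+1}$. By Claim~\ref{claim:idle}, these indices contribute at most $\frac{3n^2}{d+1}$ in total.
\end{itemize}
Since $d<n$, the sum is at most $5n^2/d$.
\end{proof}

Algorithm~\ref{alg:sieve} runs the sieve from the current node, up to a given step $b\geq 1$. It requires the values $J$, $t_j$ and $R_j$. We will check in Lemma~\ref{lem:correct} that the agent can compute them from its partial map. In the pseudocode, $z$ denotes the node at which the call is made, which the agent does not need to recognize.

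\begin{algorithm}[ht]
\caption{Function {\tt Sieve}($c,d,b$), called at a node $z$}\label{alg:sieve}
\small
\For{$j:=0$ \KwTo $\min\{b,J\}$}{
continue along $\overline{A_c}$ until the prefix $P_{t_j}$ has been followed from $z$\;
\If{this turns out to be infeasible}{go back to $z$ and \Return $P_{t_j}$\;}
probe $R_0,\dots,R_j$\;
\If{some $R_{j'}$ with $j'<j$ leads to a node of degree at least $d$}{go back to $z$ and \Return $P_{t_j}R_{j'}$\;}
\If{$R_j$ does not lead to a node of degree at least $d$}{go back to $z$ and \Return $P_{t_j}R_j$\;}
}
go back to $z$ and \Return {\tt alive}\;
\end{algorithm}

\begin{lemma}\label{lem:sieve}
We have the following two properties.
\begin{enumerate}
\item Called at $z$, ${\tt Sieve}(c,d,b)$ returns {\tt alive} if and only if $z\in Z_{\min\{b,J\}}$. Otherwise, it returns a route $X$ such that $\out(z,X)\neq\out(c,X)$ and $|X|\leq 2\,\life(z)$.
\item Calls to ${\tt Sieve}(c,d,b)$ made at pairwise distinct nodes cost at most $2n^2+2nb^2$ moves in total.
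\end{enumerate}
\end{lemma}

\begin{proof}
If iteration $j$ is executed, it ends without returning exactly when $\rho(zP_{t_j})=j$. This proves the equivalence. If iteration $j$ returns a route $X$, then $\life(z)=t_j$ and $|X|\leq t_j+j\leq 2t_j$. Recall that $\rho(cP_{t_j})=j$ by Lemma~\ref{lem:count}. In the first of the three cases, $X$ is feasible from $c$ but not from $z$. In the other two, exactly one of $zX$ and $cX$ belongs to $H$. So the outcomes differ.

In one call, advancing along $\overline{A_c}$ and going back cost at most $2i<2n$ moves, and there are at most $n$ calls. The probe of iteration $0$ is free. For $1\leq j\leq\min\{b,J\}$, the probes of iteration $j$ cost at most $j(j+1)\leq 2b^2$ moves, and they are made only if $z\in Z_{j-1}$. By Lemma~\ref{lem:count}, all probes together cost at most $2nb^2$ moves.
\end{proof}

\subsubsection{The Algorithm}

The main function, {\tt Map}, takes an integer parameter $\theta\geq 1$, which is also visible to its two subroutines {\tt Separate} and {\tt Pass}. All three start and end at $s$. The agent goes from $s$ to a known node $x$ by following $A_x$, and it returns to $s$ by reversing the route by which it came.

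Procedure {\tt Separate} (Algorithm~\ref{alg:separate}) tries to shorten the witness $w(y,v)$. It receives a guide $(c,d)$ and a route $Q$ such that $yQ=c$ and $|Q|\leq 5$. For each guide, the agent keeps an \emph{archive}, initially empty. An entry of the archive is a pair $(A,X)$, where $A$ is an address of a node at which the complete sieve has been run, and $X$ is the value that was returned.

\begin{algorithm}[ht]
\caption{Procedure {\tt Separate}($y,v,c,d,Q$)}\label{alg:separate}
\small
go to $v$ and probe $Q$; $X:=\varepsilon$\;
\If{$Q$ is feasible from $v$}{
follow $Q$; $X:={\tt Sieve}(c,d,\theta)$\;\label{line:short}
\If{$X={\tt alive}$ \AND the guide $(c,d)$ satisfies $J>\theta$}{
probe $\overline{A}$ for every entry $(A,X')$ of the archive of $(c,d)$\;\label{line:search}
\eIf{$\overline A$ leads to the token for some entry $(A,X')$}{
$X:=X'$\;
}{
$X:={\tt Sieve}(c,d,d)$; add $(A_vQ,X)$ to the archive of $(c,d)$\;\label{line:long}
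}
}
}
go back to $s$\;
\If{$X\neq{\tt alive}$ \AND $|QX|<|w(y,v)|$}{
go to $y$; probe $QX$; $w(y,v):=(QX,\out(y,QX))$; go back to $s$\;
}
\end{algorithm}

A \emph{job} of layer $L_i$ is a tuple $(u,k,c,d,Q)$, where $u,c\in L_i$, $1\leq k\leq\deg(u)$, $(c,d)$ is a guide, and $Q$ is a route such that $uQ=c$ and $|Q|\leq 4$. It asks the agent to find the other endpoints of the edges with ports $0,\dots,k-1$ at $u$. Procedure {\tt Pass} (Algorithm~\ref{alg:pass}) executes a set of jobs. The first time that it identifies a node $y$, it \emph{binds} $y$ to the guide of the current job. It also maintains the set $T_y$ of the nodes $v$ for which ${\tt Separate}(y,v,\dots)$ has been called. Bindings and sets $T_y$ are local to one pass: when a pass begins, no node is bound and every $T_y$ is empty.

\begin{algorithm}[ht]
\caption{Procedure {\tt Pass}($\mathcal{J}$)}\label{alg:pass}
\small
\ForEach{job $(u,k,c,d,Q)\in\mathcal{J}$, by nonincreasing value of $d$}{
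\For{$p:=0$ \KwTo $k-1$}{
go to $u$ and take port $p$; $q:=$ the entry port; $y:={\tt Identify}()$\;
\If{$y={\tt new}$}{
add the current node to $K$ and call it $y$; $A_y:=A_u\,(p,q)$\;
store the default witnesses of all ordered pairs involving $y$\;
}
record the edge $\{u,y\}$ with its ports $p$ and $q$; go back to $s$\;
\If{$y$ is not bound}{bind $y$ to $(c^y,d^y,Q^y):=(c,\ d,\ (q,p)\,Q)$\;}
\ForEach{$v\in K\setminus(T_y\cup\{y\})$}{
${\tt Separate}(y,v,c^y,d^y,Q^y)$; add $v$ to $T_y$\;
}
}
}
\end{algorithm}

Function {\tt Map} (Algorithm~\ref{alg:map}) makes three passes per layer. The iteration of its loop that handles $L_i$ is called \emph{phase} $i$. We denote by $N(u)$ the set of neighbors of $u$. When $\deg(u)>\theta$, we denote by $N_\theta(u)$ the set of the $\theta$ neighbors reached by ports $0,\dots,\theta-1$.

\begin{algorithm}[ht]
\caption{Function {\tt Map}($\theta$)}\label{alg:map}
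\small
$K:=\{s\}$; $A_s:=\varepsilon$; $i:=0$\;
\While{$L_i\neq\emptyset$}{
${\tt Pass}(\{(u,k_u,u,k_u,\varepsilon):u\in L_i\})$, where $k_u=\min\{\deg(u),\theta\}$\;
$U_i:=\{u\in L_i:\deg(u)>\theta\}$; $(U'_i,\pi):={\tt Select}(U_i,N_\theta)$\;
${\tt Pass}(\{(u,\deg(u),u,\theta,\varepsilon):u\in U'_i\})$\;
$(U''_i,\pi'):={\tt Select}(U'_i,N)$\;
\ForEach{$u\in U_i$}{
$\sigma(u):=\pi'(\pi(u))$\;
$Q_u:=$ a route of length at most $4$ from $u$ to $\sigma(u)$ along recorded edges\;
}
${\tt Pass}(\{(u,\deg(u),\sigma(u),\deg(\sigma(u)),Q_u):u\in U_i\})$\;
$i:=i+1$\;
}
\Return the graph formed by $K$ and the recorded edges\;
\end{algorithm}

\subsubsection{Correctness and Cost}

We first show that the value of $\theta$ has no effect on correctness.

\begin{lemma}\label{lem:correct}
For every integer $\theta\geq 1$, ${\tt Map}(\theta)$ can be executed by the agent, traverses all edges, and returns a map of $G$.
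\end{lemma}

\begin{proof}
We prove by induction on $i$ that, when the loop condition is evaluated with index $i$:
\begin{itemize}
\item[(a)] $K=L_0\cup\dots\cup L_i$, and $A_x$ is an address of $x$ of length $\dist(s,x)$ for each $x\in K$;
\item[(b)] every edge with an endpoint in $L_0\cup\dots\cup L_{i-1}$ has been traversed and recorded;
\item[(c)] all recorded edges, stored witnesses and archive entries are correct.
\end{itemize}
This is clear for $i=0$. Assume it for $i$. By (a), the agent knows $L_i$. Suppose that $L_i\neq\emptyset$.

Consider a guide $(c,d)$ with $c\in L_i$. Since $c_t\in L_{i-t}$, every edge of a path of length at most $t$ starting at $c_t$ has an endpoint in $L_0\cup\dots\cup L_{i-1}$. By (b), all such paths are recorded, and the degrees of their nodes are known. As $h(t)\leq t$, the agent can compute $h(t)$ and a shortest route from $c_t$ to $H$. So it can compute $J$, $t_j$ and $R_j$, and execute {\tt Sieve}.

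We next check that (c) is preserved during the phase. As long as it holds, {\tt Identify} answers correctly by Lemma~\ref{lem:identify}, and so the recorded edges are correct. A new node is a neighbor of a node of $L_i$ and lies outside $L_0\cup\dots\cup L_i$. It is thus in $L_{i+1}$, and it receives an address of length $i+1$. A binding satisfies $yQ^y=c^y$ and $|Q^y|\leq 5$.

Consider a call ${\tt Separate}(y,v,c,d,Q)$. By Lemma~\ref{lem:inj}, the search of line~\ref{line:search} finds an entry if and only if that entry was created at the same node $vQ$. Suppose that the final value of $X$ is not {\tt alive}. If $vQ=\bot$, then $QX=Q$ is feasible from $y$ and not from $v$. Otherwise, $X$ was returned by a sieve of $(c,d)$ run at $vQ$, and Lemma~\ref{lem:sieve} gives
\[
\out(v,QX)=\out(vQ,X)\neq\out(c,X)=\out(y,QX).
\]
In both cases, only a valid witness can be stored.

The first pass reveals $N_\theta(u)$ for all $u\in U_i$, and the second reveals $N(u)$ for all $u\in U'_i$. So both selections can be computed. By Lemma~\ref{lem:select}, each $u\in U_i$ has a common neighbor with $\pi(u)$ through recorded edges, and the same holds for $\pi(u)$ and $\sigma(u)$. Hence $Q_u$ exists, and all tuples given to {\tt Pass} are jobs of $L_i$. The first pass handles all ports of the nodes of $L_i\setminus U_i$, and the third handles all ports of the nodes of $U_i$. This gives (a) and (b) for $i+1$.

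The loop stops at the first empty layer. Since $G$ is connected, (a), (b) and (c) then imply the lemma.
\end{proof}

We now bound the total length of the witnesses on which the agent has already worked.

\begin{lemma}\label{lem:weight}
Suppose that, during a pass, {\tt Identify} is called at a known node $y$ for a job $(u,k,c,d,Q)$. At that time, $\sum_{v\in T_y}|w(y,v)|\leq 15n^2/d$.
\end{lemma}

\begin{proof}
If $y$ is not bound, then $T_y$ is empty. So assume that $y$ is bound to $(c^y,d^y,Q^y)$. Jobs are executed by nonincreasing value of $d$, and hence $d^y\geq d$. Let $i$ be the current phase, and let $J$, $Z_J$ and $\life$ refer to the guide $(c^y,d^y)$.

\begin{claim}\label{claim:one}
For every $v\in T_y$, we have $|w(y,v)|\leq 5+2\,\life(vQ^y)$.
\end{claim}

\begin{proofclaim}
Witnesses never get longer, so it is enough to prove the inequality at the end of the call ${\tt Separate}(y,v,c^y,d^y,Q^y)$. Let $X$ be the final value of the variable in this call.

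If $X\neq{\tt alive}$, then $|w(y,v)|\leq|Q^yX|\leq 5+|X|$. Moreover $|X|\leq 2\,\life(vQ^y)$, either because $vQ^y=\bot$ and $X=\varepsilon$, or by Lemma~\ref{lem:sieve}.

If $X={\tt alive}$, then this value was returned at $vQ^y$ by a sieve whose parameter $b$ is at least $J$: either $b=\theta\geq J$, or $b=d^y\geq J$. So $vQ^y\in Z_J$, and $\life(vQ^y)=i+1$ because $c^y\in L_i$. Since $y$ has a neighbor in $L_i$, inequality~\eqref{eq:default} gives $|w(y,v)|\leq i+1$.
\end{proofclaim}

By Lemma~\ref{lem:inj}, the values $vQ^y$ other than $\bot$ are pairwise distinct. Claim~\ref{claim:one} and Lemma~\ref{lem:life} therefore bound the sum by $5n+10n^2/d^y\leq 15n^2/d$.
\end{proof}

\begin{lemma}\label{lem:cost}
There is an absolute constant $\gamma\geq 1$ such that, for every integer $\theta\geq\sqrt n$, ${\tt Map}(\theta)$ makes at most $\gamma n^2\theta^2$ moves.
\end{lemma}

\begin{proof}
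We begin with two bounds on the selected nodes.

\begin{claim}\label{claim:selected}
We have $\sum_i|U'_i|\leq 3n/\theta$ and $\sum_i\sum_{c\in U''_i}\deg(c)\leq 3n$.
\end{claim}

\begin{proofclaim}
By Lemma~\ref{lem:select}, the sets $N_\theta(u)$ for $u\in U'_i$ are pairwise disjoint subsets of $L_{i-1}\cup L_i\cup L_{i+1}$, and so are the sets $N(c)$ for $c\in U''_i$. As $G$ is simple, $|N_\theta(u)|=\theta$ and $|N(c)|=\deg(c)$. The claim follows by summing over $i$.
\end{proofclaim}

We divide the moves into three groups.

\medskip
\noindent{\bf Moves made outside {\tt Separate}.}
Consider one port of a job $(u,k,c,d,Q)$, leading to a node $y$. Let $r$ be the number of calls to {\tt Separate} made for this port. Reaching $y$ and going back to $s$ cost at most $2n$ moves. If $y$ is new, then $r$ is the size of $K$ before the insertion of $y$, and {\tt Identify} costs at most $2nr$ moves by Lemma~\ref{lem:identify}. If $y$ is known, then $r=|K\setminus(T_y\cup\{y\})|$ at the time of the identification. By Lemmas~\ref{lem:identify} and~\ref{lem:weight} and inequality~\eqref{eq:default}, {\tt Identify} then costs at most $2n+30n^2/d+2nr$ moves.

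We charge $2n$ moves to each of the $r$ calls to {\tt Separate}. At most $34n^2/d$ moves remain for the port, and so at most $34n^2\cdot k/d$ for the job. In a first pass, $k=d$. In a third pass, $k=\deg(u)\leq\deg(\sigma(u))=d$ by Lemma~\ref{lem:select}. Over all phases, there are at most $2n$ jobs of these two kinds. In a second pass, $k/d\leq n/\theta$, and there are at most $3n/\theta$ such jobs by Claim~\ref{claim:selected}. The sum of $k/d$ over all jobs is thus at most $2n+3n^2/\theta^2\leq 5n$. Hence at most $170n^3$ moves of this group are left uncharged.

\medskip
\noindent{\bf Moves made at line~\ref{line:long} of {\tt Separate}.}
Fix a guide $(c,d)$. Because of the archive, this line is executed at most once at each node for this guide. By Lemma~\ref{lem:sieve}, these executions cost at most $2n^2+2nd^2\leq 4n^2d$ moves. The line is executed only if $\theta<J\leq d$. The guides of the first two passes have $d\leq\theta$, so necessarily $c\in U''_i$ for some $i$ and $d=\deg(c)$. By Claim~\ref{claim:selected}, this group has at most $12n^3$ moves.

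\medskip
\noindent{\bf Other moves made in, or charged to, {\tt Separate}.}
Fix a pass and a node $y$ that gets bound in it. In this pass, there are at most $n$ calls to {\tt Separate} with first argument $y$. They have distinct second arguments $v$, and they all use the guide $(c^y,d^y)$ and the route $Q^y$. By Lemma~\ref{lem:inj}, the nodes $vQ^y$ that they reach are pairwise distinct.
\begin{itemize}
\item By Lemma~\ref{lem:sieve}, their executions of line~\ref{line:short} cost at most $2n^2+2n\theta^2$ moves.
\item Line~\ref{line:search} is executed only if $J>\theta$ and $vQ^y\in Z_\theta$, hence at most $n/\theta$ times by Lemma~\ref{lem:count}. The entries of the archive correspond to distinct nodes of $Z_\theta$, so there are at most $n/\theta$ of them. Their addresses have length at most $n+4$. These searches thus cost $\bigO(n^3/\theta^2)$ moves.
\item All remaining moves, including the charged ones, amount to $\bigO(n)$ per call. In particular, $QX$ is probed only if $|QX|<n$.
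\end{itemize}
As $\theta^2\geq n$, the total is $\bigO(n\theta^2)$. A node of $L_j$ can get bound only in phases $j-1$, $j$ and $j+1$, hence in at most nine passes. So this group has $\bigO(n^2\theta^2)$ moves.

\medskip
Since $n^3\leq n^2\theta^2$, adding the three groups proves the lemma.
\end{proof}

It only remains to find a suitable value of $\theta$ without knowing $n$.

\begin{theorem}\label{theo:upper}
There is a deterministic algorithm by which an agent, with a stationary token at its starting node and no initial knowledge, traverses all edges of any simple connected $n$-node graph, outputs its map and stops, after $\bigO(n^3)$ moves. Its local computations take time polynomial in $n$.
\end{theorem}

\begin{proof}
For $\theta=1,2,4,\dots$, the agent executes ${\tt Map}(\theta)$ from scratch with a budget of $\theta^6$ moves. If the function returns within this budget, the agent outputs the result and stops. Otherwise, it retraces its steps to $s$ and proceeds to the next value. Any output is correct by Lemma~\ref{lem:correct}.

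Let $\theta^*$ be the smallest power of two that is at least $\gamma^{1/4}\sqrt n$. Then $\theta^*\geq\sqrt n$ and $\gamma n^2(\theta^*)^2\leq(\theta^*)^6$. By Lemma~\ref{lem:cost}, the agent stops with a value $\theta\leq\theta^*$. The attempt with value $\theta$ costs at most $2\theta^6$ moves, so the total cost is at most $3(\theta^*)^6$. This is $\bigO(n^3)$, because $\theta^*\leq 2\gamma^{1/4}\sqrt n$.

The local computations consist of polynomially many sortings, breadth-first searches and scans of tables of polynomial size.
\end{proof}

\section{Matching Lower Bound for Exploration}\label{sec:lower}

We now show that the bound of Theorem~\ref{theo:upper} cannot be improved, using the edge switching method of~\cite{BRT92,BBRRT96}. We allow a stronger agent. It receives $n$ as input and does not have to stop. Besides the token at $s$, it carries $k\geq 0$ \emph{extra tokens}, which may be distinguishable. It can drop an extra token at its current node at any time, but can never pick it up again.

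\begin{theorem}\label{theo:lower}
Let $k\geq 0$ and $n$ be integers such that $q=\lfloor\frac{n}{2k+4}\rfloor\geq 3$. For every deterministic algorithm using $k$ extra tokens, there are a simple connected $n$-node graph and a starting node such that some node is not visited during the first $q(q-1)(q-2)$ moves.
\end{theorem}

\begin{proof}
A \emph{leg} consists of a clique on $q$ nodes and of a path of $q$ edges joining one node of the clique, called its \emph{gate}, to $s$. Let $B$ be the graph formed by $k+1$ legs that share only $s$, with arbitrary port numbers. Let $\beta=\binom{q-1}{2}$ and $T=2q\beta=q(q-1)(q-2)$.

Run the algorithm with input $n$ in $B$, from $s$, until it has made $T$ moves or prescribes no further valid move. There is a leg $\Lambda$ in which no node other than $s$ receives a token. Let $F$ be the set of the $\beta$ edges of its clique that are not incident to its gate. The other edges of $\Lambda$ form a spanning tree of $\Lambda$.

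Call \emph{excursion} a part of the walk between two consecutive visits of $s$. An excursion that uses an edge of $F$ has more than $2q$ moves, so there are at most $\beta-1$ such excursions. With each of them, associate the vector of $\mathbb{F}_2^F$ that gives the parity of the number of traversals of each edge of $F$. Some nonzero vector $\xi\in\mathbb{F}_2^F$ is orthogonal to all these vectors. Set $\xi(e)=0$ for the other edges $e$ of $\Lambda$. The sum of $\xi$ along every excursion in $\Lambda$ is then $0$.

We construct a graph $G$ from $B$ as follows. Replace each node $v$ of $\Lambda$ by two nodes $(v,0)$ and $(v,1)$. Replace each edge $e=\{u,v\}$ of $\Lambda$ by the two edges $\{(u,a),(v,a+\xi(e))\}$, for $a\in\mathbb{F}_2$. Node $(s,0)$ takes the role of $s$: it holds the token and remains attached to the other legs. At this point there are $(2k+4)q-k\leq n$ nodes, and we attach a path to $s'=(s,1)$ so as to get exactly $n$ nodes. Ports are numbered arbitrarily at $s'$ and on this path, and are inherited from $B$ everywhere else. The graph $G$ is simple. It is connected, because the two copies of the spanning tree of $\Lambda$ are joined by the copies of any edge $e$ with $\xi(e)=1$.

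We compare the executions in $B$ and in $G$ by induction on the number of moves. As long as the observations agree, the two agents take the same ports and drop their tokens at the same nodes, none of which is in $\Lambda\setminus\{s\}$. Outside $\Lambda$, they occupy the same node. When the agent in $B$ reaches a node $v$ by an edge of $\Lambda$, the agent in $G$ reaches $(v,a)$, where $a$ is the sum of $\xi$ over the moves made since the last departure from $s$. If $v\neq s$, then both agents see the same degree, the same entry port and no token. If $v=s$, then an excursion has just ended, so $a=0$ and the observations agree again.

Consequently, during its first $T$ moves in $G$, or during its whole execution if it is shorter, the agent does not visit $s'$.
\end{proof}

Theorems~\ref{theo:upper} and~\ref{theo:lower} together answer the question of Section~\ref{sec:model}.

\begin{corollary}
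In simple connected anonymous $n$-node graphs with a stationary token at the starting node, the optimal worst-case cost of deterministic exploration with stop, and that of deterministic map construction, are both $\Theta(n^3)$. This remains true if the agent knows $n$ and has any constant number of extra tokens that cannot be moved once dropped.
\end{corollary}

\section{Conclusion}

We have determined, as a function of the number of nodes, the cost of exploring and mapping an anonymous graph with a stationary token. The optimal cost is $\Theta(n^3)$. Thus the cubic bound that was known for a movable token is also attained with a single fixed landmark.

Our bounds are not tight for sparse graphs. In the proof of Theorem~\ref{theo:lower}, the clique can be replaced by any connected graph on $q$ nodes, with $F$ the complement of a spanning tree. For bounded degree, this gives a lower bound of only $\Omega(n^2)$, while our upper bound is $\bigO(n^3)$, like that of~\cite{CDK10}. We leave open whether $\bigO(mn)$ moves suffice with a stationary token at every density. We also do not know whether an agent with one movable token can map every graph in $o(n^3)$ moves, since our lower bound does not apply to such an agent.

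\end{document}
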